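# The Švarc–Milnor lemma for arbitrary monoids: generators, relations and higher finiteness properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Kambites proved a Švarc–Milnor lemma for groups acting on semimetric spaces, and later for monoids acting by isometric embeddings. We prove one for arbitrary monoids acting by non-expansive maps, with necessary and sufficient hypotheses. For large classes of monoids we show that the space also detects finite presentability and the properties left-$FP_n$ and bi-$FP_n$. For groups we weaken cocompactness to a one-sided condition, and we determine exactly the finitely generated groups for which outward properness can be weakened to properness. As an application, finite presentability is a quasi-isometry invariant of monoids with finitely many left ideals. It is not even an isometry invariant of regular monoids with two right ideals.

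## 1. Introduction

### 1.1 Terminology

Following [GK1], a *semimetric* on $X$ is a function $d:X\times X\to[0,\infty]$ that vanishes exactly on the diagonal and satisfies the triangle inequality. Put $\hat d(x,y)=\max\{d(x,y),d(y,x)\}$.

An *out-ball* is a set $\{y:d(x,y)\le r\}$, and a *strong ball* is a set $\{y:\hat d(x,y)\le r\}$, where $r<\infty$. A point $o$ is a *basepoint* if $d(o,x)<\infty$ for all $x$. The space is *geodesic* if, whenever $D=d(x,y)<\infty$, there is $p:[0,D]\to X$ from $x$ to $y$ with $d(p(a),p(b))\le b-a$ for all $a\le b$.

A map $f$ is a *quasi-isometric embedding* if, for some $\lambda\ge1$,
$$\lambda^{-1}d(x,y)-\lambda\le d(fx,fy)\le\lambda d(x,y)+\lambda .$$
It is a *quasi-isometry* if, in addition, every point is within bounded $\hat d$-distance of its image.

We call $X$ a *quasi-retract* of $Y$ if there are $\lambda\ge1$ and maps $f:X\to Y$, $g:Y\to X$, both satisfying the upper inequality, with $\hat d(gfx,x)\le\lambda$ for all $x$. Quasi-isometric spaces are quasi-retracts of each other.

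A monoid $M$ generated by $A$ has the semimetric $d_A(x,y)=\inf\{|w|:w\in A^*,\ xw=y\}$, with basepoint $1$. Different finite generating sets give quasi-isometric spaces.

An isometric action of a group $G$ is *outward proper* if $\{g:B\cap gB\neq\emptyset\}$ is finite for every out-ball $B$. We call it *weakly proper* if this holds for every strong ball; this is called "proper" in [GK1]. It is *cocompact* if the translates of some strong ball cover $X$.

### 1.2 Previous results

* **Groups** [GK1, Theorem 1]. A group acting outward (or, dually, inward) properly and cocompactly by isometries on a geodesic semimetric space with a basepoint is finitely generated and quasi-isometric to the space.
* **Monoids** [GK2, Theorem 4.1]. The same holds for a monoid acting outward properly, coboundedly and idealistically by *isometric embeddings* (see Section 2). This characterises finite generation for left cancellative monoids of finite geometric type. More general maps and monoids are left there for future work.
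* **Inverse monoids.** Mangioni and Tesolin [MT], building on [CMS], prove a version for actions on presheaves of metric spaces. It concerns a different, symmetric metric and finite generation modulo idempotents. It is complementary to our results.
* **Presentations.** Finite presentability, and finite presentability with solvable word problem, are quasi-isometry invariants when *both* monoids have finitely many left *and* right ideals [GK1, Theorems 4 and 5]. The same holds when *both* are left cancellative [GK3, Theorems A and B]. Finite presentability is not invariant in general [APR]. Neither is solvability of the word problem, by examples with infinite presentations in [GK3].
* **Higher properties.** Type $FP_n$ is a quasi-isometry invariant of groups [Al]. Finite derivation type is invariant for regular monoids with finitely many left and right ideals [GK1, Theorem 6], but not in general [GMP].

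### 1.3 New results

Let a monoid $M$ act on the left of $X$ by *non-expansive* maps, so that $1x=x$ and $d(mx,my)\le d(x,y)$. Fix a basepoint $o$.

Call the action *right proper* if for every $r$ there is a finite $F_r\subseteq M$ such that
$$d(mo,no)\le r\ \Longrightarrow\ n\in mF_r .$$
This is modelled on the properness of inverse semigroup metrics in [CMS]. Call the action *cobounded* if every point is within bounded $\hat d$-distance of $Mo$. Call it *geometric* if it is right proper and cobounded.

We use two classes of monoids. For $u,v,x\in M$ put
$$\mathrm{Eq}(u,v)=\{x:xu=xv\},\qquad \rho_x=\{(u,v):xu=xv\}.$$
Each $\mathrm{Eq}(u,v)$ is a left ideal, possibly empty.

* $M$ is *tame* if, for each $u,v$, the left ideals $\mathrm{Eq}(wu,wv)$, $w\in M$, are finitely generated and finite in number. Every left cancellative monoid is tame. So is every monoid with finitely many left ideals.
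* $M$ is *finitely abundant* if there are only finitely many relations $\rho_x$, and each equals $\rho_e$ for an idempotent $e$. Every left cancellative monoid is finitely abundant. So is every regular monoid with finitely many left ideals, because $Mx=Me$ implies $\rho_x=\rho_e$.

Both classes are closed under finite direct products.

The *past* of $y\in X$ is $X_y=\{x:d(x,y)<\infty\}$. Rooted simple connectivity and coarse acyclicity are defined in Sections 4 and 5, using only the semimetric.

**Theorem A.** *Let any monoid $M$ act by non-expansive maps on a geodesic semimetric space $X$ with basepoint $o$.*

1. *The action is geometric if and only if $M$ is finitely generated and $m\mapsto mo$ is a quasi-isometry. Every finitely generated monoid has such an action.*
2. *If the action is geometric and $M$ is tame, then $M$ is finitely presented if and only if $X$ is rooted simply connected.*
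3. *Let the action be geometric, let $M$ be finitely abundant, and let $n\ge1$. Then $M$ is left-$FP_n$ if and only if $X$ is coarsely $(n-1)$-acyclic. It is bi-$FP_n$ if and only if the pasts $X_y$ are uniformly coarsely $(n-1)$-acyclic.*

Part (1) contains [GK1, Theorem 1] and [GK2, Theorem 4.1]. With the hypothesis in this form, its proof is the classical argument. Most of the work is in the other parts and in the next theorem, which strengthens [GK1, Theorem 1] within the class of groups.

Say that a group $G$ has property **(P)** if there are a finite $F\subseteq G$ and an integer $k$ such that, for every $g\in G$, the element $g^{-1}$ is a product of at most $k$ elements of $F\cup\{g\}$.

**Theorem B.** *In (1) and (2), let a group $G$ act by isometries on a geodesic semimetric space $X$ with a basepoint.*

1. *Suppose the action is outward proper and the translates of some out-ball cover $X$. Then $G$ is finitely generated and is a quasi-retract of $X$. The orbit map at the centre of the ball is a quasi-isometric embedding.*
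2. *Suppose $G$ has (P) and the action is weakly proper and cocompact. Then $G$ is finitely generated and quasi-isometric to $X$.*
3. *Every finitely generated group without (P) acts weakly properly and cocompactly by isometries on a geodesic semimetric space, with all distances finite, that is not quasi-isometric to any metric space. So does every countable group mapping onto $\mathbb Z$.*

Thus, for a finitely generated group, "outward proper" can be replaced by "proper" in [GK1, Theorem 1] exactly when (P) holds.

**Theorem C.**

1. *Let $N$ be any finitely presented monoid. Let $M$ be a finitely generated tame monoid that is quasi-isometric to $N$, or merely a quasi-retract of $N$. Then $M$ is finitely presented, and the Dehn functions satisfy $\delta_M(n)\le C(\delta_N(Cn)+n)^2$ for some $C$. If $N$ has solvable word problem, so does $M$.*
2. *For every $n$, left-$FP_n$ and bi-$FP_n$ are quasi-isometry invariants of finitely generated, finitely abundant monoids.*

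Part (1) contains [GK1, Theorems 4 and 5] and [GK3, Theorems A and B]. It removes the hypothesis on right ideals, and it removes every structural hypothesis on $N$. Part (2) extends Alonso's $FP_n$ theorem from groups to all left cancellative monoids and all regular monoids with finitely many left ideals.

**Theorem D.**

1. *There are two finitely generated regular monoids, each with exactly two non-empty right ideals, whose unlabelled directed Cayley graphs are isomorphic, and of which exactly one is finitely presented.*
2. *The free monoid of rank two is quasi-isometric to a finitely generated monoid that is not finitely presented.*
3. *There are quasi-isometric finitely presented monoids of which exactly one has solvable word problem.*

So finitely many right ideals cannot replace tameness in Theorem C(1), and tameness cannot be moved from $M$ to $N$. Nor can it be dropped from the word problem statement when $M$ is already known to be finitely presented.

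## 2. Generators

**The geodesic Cayley graph.** We use the space $\Gamma(M,S)$ of [GK2, §3], allowing the generating set $S$ to be infinite. Attach a unit edge from $m$ to $ms$ for each $(m,s)\in M\times S$. Call a piecewise linear path *admissible* if it never enters an edge through that edge's terminal end. Let $d(x,y)$ be the infimum of the lengths of admissible paths from $x$ to $y$.

This is a semimetric. Removing backtracks preserves admissibility, and the lengths of backtrack-free paths between two given points lie in finitely many cosets of $\mathbb Z$. Hence finite infima are attained, and the space is geodesic.

On $M$ the semimetric equals $d_S$. Every interior point of an edge is within $\hat d$-distance $1$ of the edge's initial vertex. Left multiplication preserves admissible paths and their lengths. So $M$ acts coboundedly by non-expansive maps, and by isometries if $M$ is a group.

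**Proof of Theorem A(1).** Suppose the action is geometric, and every point is within $\hat d$-distance $R$ of $Mo$. Put $A=F_{2R+1}$.

Let $D=d(mo,no)<\infty$ and $k=\lfloor D\rfloor+1$. Choose points $mo=x_0,\dots,x_k=no$ on a geodesic with $d(x_i,x_{i+1})\le1$. Choose $m_i$ with $\hat d(m_io,x_i)\le R$, taking $m_0=m$ and $m_k=n$. Then $d(m_io,m_{i+1}o)\le 2R+1$, so $m_{i+1}\in m_iA$. Therefore
$$d_A(m,n)\le d(mo,no)+1 .$$
Taking $m=1$ shows that $A$ generates $M$.

Let $L=1+\max_{a\in A}d(o,ao)$. Non-expansiveness gives $d(mo,mao)\le L$, and hence $d(mo,no)\le L\,d_A(m,n)$. So the orbit map is a quasi-isometry.

Conversely, suppose the orbit map is a quasi-isometry for a finite generating set $A$. The action is then cobounded. Also, $d(mo,no)\le r$ implies $d_A(m,n)\le r'$ for some $r'$ depending only on $r$. Take $F_r$ to be the set of elements of length at most $r'$.

This applies in particular to the action of $M$ on $\Gamma(M,A)$. ∎

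Right properness often follows from weaker-looking conditions.

**Proposition 2.1.** *Suppose that*

* **(I)** *$d(mo,no)<\infty$ implies $n\in mM$, and*
* **(L)** *$\{n:d(o,no)\le r\}$ is finite for each $r$.*

*Then the action is right proper if either (a) it is by isometric embeddings, or (b) $M$ has finitely many left ideals.*

*Proof.* Let $d(mo,no)\le r$, and write $n=mk$ using (I). In case (a), $d(o,ko)\le r$, so $k$ lies in a fixed finite set.

In case (b), let $Mm_1,\dots,Mm_l$ be the principal left ideals. For some $i$ we have $m=sm_i$ and $m_i=tm$ with $s,t\in M$. Applying $t$ gives $d(m_io,m_iko)\le r$. By (L) and the triangle inequality, $m_ik$ lies in a finite subset of $m_iM$ depending only on $i$ and $r$. So $m_ik=m_ik'$ with $k'$ in a finite set depending only on $r$. Multiplying by $s$ gives $n=mk'$. ∎

This recovers the earlier theorems. Condition (I) is the "idealistic" hypothesis of [GK2], and is automatic for groups. Outward properness in [GK1, GK2] implies (L), because $no\in B$ implies $no\in B\cap nB$ for an out-ball $B$ about $o$. For groups, inward properness also implies (L), because $d(o,go)=d(g^{-1}o,o)$.

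Finally, suppose the action is by isometric embeddings and the translates of a strong ball $B$ cover $X$. Write $o=mx$ with $x\in B$. Then $d(x,o)=d(o,mo)<\infty$, so $B$ lies in a strong ball about $o$. The action is therefore cobounded in our sense.

## 3. Groups: proof of Theorem B

If the translates of an out-ball or strong ball about $o$ cover $X$, then one of them contains a basepoint. So some $go$ is a basepoint, and hence so is $o$.

**Proof of (1).** Let the translates of the out-ball of radius $R$ about $o$ cover $X$. Let $B$ be the out-ball of radius $R+1$ about $o$. The set $A=\{g:B\cap gB\ne\emptyset\}$ is finite and symmetric.

If $d(go,x)\le R$, $d(ho,y)\le R$ and $d(x,y)\le1$, then $y\in gB\cap hB$, so $h\in gA$. For each $x$ choose $\pi(x)\in G$ with $d(\pi(x)o,x)\le R$. Applying this observation along a geodesic, and also with $x=y=go$, gives
$$d_A(\pi x,\pi y)\le d(x,y)+1,\qquad \hat d_A(g,\pi(go))\le1 .$$
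Hence $d_A(g,h)\le d(go,ho)+3$, and $A$ generates $G$. As in Section 2, $d(go,ho)\le L\,d_A(g,h)$. So the orbit map is a quasi-isometric embedding, and together with $\pi$ it exhibits $G$ as a quasi-retract of $X$. ∎

The orbit map need not be a quasi-isometry here. For an example, attach a one-way outgoing unit segment to every vertex of an ordinary Cayley graph.

**Proof of (2).** Let $o$ be the centre of a strong ball whose translates cover $X$. The function $\ell(g)=d(o,go)$ is finite and subadditive. If $\ell(g)\le r$, then (P) gives
$$d(go,o)=\ell(g^{-1})\le k\max\bigl(\{r\}\cup\ell(F)\bigr).$$
So $go$ lies in a strong ball $B$ about $o$ depending only on $r$, and $go\in B\cap gB$. Weak properness now gives (L). Apply Proposition 2.1(a) and Theorem A(1). ∎

**Proof of (3).** It suffices to find an infinite set $S$, generating $G$ as a monoid, such that

> $(*)$ for each $k$, only finitely many $s\in S$ satisfy $d_S(1,s^{-1})\le k$.

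Indeed, $G$ acts cocompactly on $\Gamma(G,S)$, where all distances are finite. Suppose $\hat d_S(1,g)\le k$. Write $g=s_1\cdots s_p$ and $g^{-1}=s_{p+1}\cdots s_q$ with $q\le2k$. Cyclically permuting the relation $s_1\cdots s_q=1$ shows that each $s_i^{-1}$ has length at most $2k$. By $(*)$, there are only finitely many such $g$.

Every strong ball lies in a strong ball $B$ about $1$, of radius $r$ say, and $B\cap gB\neq\emptyset$ implies $\hat d_S(1,g)\le 2r$. So the action is weakly proper.

On the other hand, $d(1,s)\le1$ for $s\in S$, while $d(s,1)=d(1,s^{-1})$ is unbounded on $S$. This is impossible in a space quasi-isometric to a metric space.

*Let $G$ be finitely generated without (P).* Start with a finite symmetric generating set $S_0$. For $j\ge1$, the failure of (P) provides $s_j$ such that $s_j^{-1}$ is not a product of at most $j$ elements of $S_j=S_{j-1}\cup\{s_j\}$. Put $S=\bigcup_jS_j$. The $S_0$-length of $s_j^{-1}$ exceeds $j$, so $S$ is infinite.

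Suppose $s\in S$ and $d_S(1,s^{-1})\le k$. Then $s$ occurs in a relation $t_1\cdots t_q=1$ with $t_i\in S$ and $q\le k+1$. Let $j$ be least such that all $t_i$ lie in $S_j$. If $j\ge1$, then $s_j$ occurs in the relation. So $s_j^{-1}$ is a product of at most $k$ elements of $S_j$, which forces $j<k$. In all cases $s\in S_k$, and $(*)$ follows.

*Let $G$ be countable, with a surjective homomorphism $\varphi:G\to\mathbb Z$.* Choose $t$ with $\varphi(t)=1$, and list $\ker\varphi$ as $k_1,k_2,\dots$, allowing repetitions. The infinite set
$$S=\{t,t^{-1}\}\cup\{k_jt^j:j\ge1\}$$
generates $G$ as a monoid. Since $\varphi\ge-1$ on $S$, the inverse of $k_jt^j$ has length at least $j$. So $(*)$ holds. ∎

**Examples.** Groups of finite exponent have (P). So does $\mathbb Z^d\rtimes\langle\tau\rangle$, where the involution $\tau$ acts by inversion, because $g^{-1}=\tau g^2\tau g$. Thus weak properness suffices for the infinite dihedral group, but not for its subgroup $\mathbb Z$. Applying (3) to $\bigoplus_{\mathbb N}\mathbb Z$ shows that weak properness does not in general give finite generation either.

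## 4. Relations

An *$r$-chain* of length $k\ge1$ is a sequence $(x_0,\dots,x_k)$ with $d(x_i,x_{i+1})\le r$ for all $i$. An *$s$-move* passes from one $s$-chain to another by inserting or deleting one term other than the first or last.

A space with basepoint $o$ is *rooted simply connected* if, for every $r$, there is $s\ge r$ such that any two $r$-chains from $o$ with the same endpoint are connected by $s$-moves.

A non-decreasing function $\phi$ with $\phi(n)\ge n$ is an *area bound* if, for each $r$, one can choose $s$ and $C$ so that $C\phi(Cn)$ moves suffice for chains of length at most $n$.

This modifies the quasi-simple connectivity of [GK3], which concerns paths from *every* point and can fail for finitely presented monoids. The next proof adapts an argument from that paper.

**Lemma 4.1.** *Let $X$ be a quasi-retract of $Y$, and let $o$ and $o_Y$ be any basepoints of $X$ and $Y$. If $Y$ is rooted simply connected, so is $X$. Every area bound for $Y$ is one for $X$.*

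*Proof.* Let $f,g,\lambda$ be as in the definition of a quasi-retract, and write $x'=gf(x)$. To an $r$-chain $p=(x_0,\dots,x_k)$ from $o$ to $z$, associate the chain $(o_Y,fx_0,\dots,fx_k)$. This is an $r'$-chain, where $r'=\max\{\lambda r+\lambda,\ d(o_Y,fo)\}$.

For fixed $z$, any two associated chains are connected by $s'$-moves, with $s'$ depending only on $r$. Apply $g$ to every chain in such a sequence, and add $o$ at the beginning and $z$ at the end. This connects the corresponding chains
$$p^+=(x_0,\ g(o_Y),\ x_0',\dots,x_k',\ x_k)$$
by $s$-moves, where $s=\max\{\lambda s'+\lambda,\ d(o,g(o_Y)),\ r+2\lambda\}$.

It remains to connect $p$ to $p^+$. Insert $x_0'$ after $x_0$. Then, for $i=1,\dots,k$, insert $x_i'$ before $x_i$ and, if $i<k$, delete $x_i$. All these chains are $(r+2\lambda)$-chains. Finally insert $g(o_Y)$. This takes $2k+1$ moves, which proves both assertions. ∎

For a finite presentation, let $\delta(n)$ be the least number of relation applications that suffices to connect any two equal words of length at most $n$. The word problem is solvable if and only if $\delta$ has a recursive upper bound.

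For a word $w=a_1\cdots a_k$ whose prefixes have values $x_0=1,x_1,\dots,x_k$, define the $1$-chain
$$c(w)=(1,x_0,x_1,\dots,x_k,x_k).$$

**Lemma 4.2.** *Every finitely presented monoid is rooted simply connected, with area bound $\delta(n)+n$.*

*Proof.* Take an $r$-chain from $1$ of length at most $n$, where $r\ge1$ is an integer. Duplicate its end terms. For each original step, choose a word of length at most $r$ realising it. Insert the intermediate vertices of that word, or delete the repeated term if the word is empty. This takes at most $rn+2$ $r$-moves and produces $c(w)$ for a word $w$ with $|w|\le rn$.

Because the chains start at $1$, chains with the same endpoint give words that are equal in the monoid. These words are connected by at most $\delta(rn)$ relation applications.

Let $l$ bound the lengths of the sides of the defining relations. An application replacing $u$ by $v$ is realised by at most $2l$ $(l+1)$-moves: delete the terms corresponding to the letters of $u$, then insert those for $v$. So $s=\max\{r,l+1\}$ works. ∎

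For the converse, the difficulty is that a move made at a point $x$ gives only $xu=xv$ with $u,v$ short. Without cancellativity, $u=v$ may be false. The next lemma derives all these equalities from finitely many relations.

Let $M$ be generated by a finite set $A$. An *$l$-replacement* changes a word $wuw'$ to $wvw'$, where $|u|,|v|\le l$ and $wu=wv$ in $M$.

**Lemma 4.3.** *If $M$ is tame, then for each $l$ there is a finite set of relations holding in $M$ with the following property. Every $l$-replacement $wuw'\to wvw'$ is achieved by at most $2|w|+1$ applications of these relations.*

*Proof.* Let $\mathcal I$ be the family of all left ideals $\mathrm{Eq}(wu,wv)$ with $w\in A^*$ and $|u|,|v|\le l$. It is finite and contains $M$. For $a\in A$ put $I{:}a=\{x:xa\in I\}$. The family $\mathcal I$ is closed under this operation, since
$$\mathrm{Eq}(wu,wv){:}a=\mathrm{Eq}(awu,awv).$$

For each $I\in\mathcal I$, choose a finite set $Z_I$ of words generating $I$ as a left ideal. Let $Z_M$ consist of the empty word. Take the following relations.

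* **(i)** For each $I\in\mathcal I$, $a\in A$ and $z\in Z_{I:a}$, one relation $za=tz'$ holding in $M$, with $t\in A^*$ and $z'\in Z_I$. It exists because $za$ represents an element of $I$.
* **(ii)** The relation $zu=zv$, for all $|u|,|v|\le l$ and $z\in Z_{\mathrm{Eq}(u,v)}$.

Suppose $w=a_1\cdots a_k$ and $wu=wv$ in $M$. Put $I_k=\mathrm{Eq}(u,v)$, and define $I_{j-1}=I_j{:}a_j$ for $j=k,\dots,1$. Then $1\in I_0$, so $I_0=M$.

Let $z_0$ be the empty word. Relations (i) successively give $z_{j-1}a_j=t_jz_j$ with $z_j\in Z_{I_j}$. So $k$ applications transform $w$ into $t_1\cdots t_kz_k$. Now apply (ii) to replace $z_ku$ by $z_kv$, and undo the first $k$ steps. ∎

**Lemma 4.4.** *A finitely generated, tame, rooted simply connected monoid is finitely presented. If it has area bound $\phi$, then $\delta(n)\le C\phi(Cn)^2$ for some $C$.*

*Proof.* Choose an integer $s$ that works for $r=1$. Whenever $d_A(x,y)\le s$, fix a shortest word $\sigma(x,y)$ with $x\,\sigma(x,y)=y$. For an $s$-chain $p$ from $1$, let $W(p)$ be the concatenation of the words assigned to its steps.

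An $s$-move interchanges subwords $\sigma(x,y)\sigma(y,z)$ and $\sigma(x,z)$ after a prefix representing $x$. So it changes $W(p)$ by a $2s$-replacement. Also, $w$ is connected to $W(c(w))$ by at most $|w|$ such replacements.

Hence any two equal words $w_1,w_2$ are connected by $2s$-replacements, since $c(w_1)$ and $c(w_2)$ are connected by $s$-moves. By Lemma 4.3, finitely many relations suffice to define $M$.

Suppose $|w_1|,|w_2|\le n$. The number of replacements needed is at most $K=2n+C_1\phi(C_1(n+2))$ for a constant $C_1$. The words between replacements have length at most $n+2sK$. Lemma 4.3 then gives
$$\delta(n)\le K\bigl(2(n+2sK)+1\bigr),$$
which has the required form. ∎

**Proof of Theorems A(2) and C(1).** In A(2), $M$ and $X$ are quasi-isometric by A(1). By Lemma 4.1, one is rooted simply connected exactly when the other is. Lemmas 4.2 and 4.4 finish the proof.

For C(1), apply Lemma 4.2 to $N$, then Lemma 4.1, then Lemma 4.4 to $M$. A recursive bound for $\delta_N$ gives one for $\delta_M$, which proves the word problem assertion. ∎

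## 5. Higher finiteness properties

A module is $FP_n$ if it has a projective resolution that is finitely generated in degrees at most $n$. A monoid $M$ is *left-$FP_n$* if the trivial left $\mathbb ZM$-module $\mathbb Z$ is $FP_n$. It is *bi-$FP_n$* if $\mathbb ZM$ is $FP_n$ over $\mathbb ZM\otimes\mathbb ZM^{\mathrm{op}}$; see [GS].

We follow the strategy of Brown [Br] and Alonso [Al], using a directed Rips complex. The main new point is Lemma 5.3, since our chain modules need not be projective.

For a non-empty semimetric space $Z$, let $C^r_k(Z)$ be the free abelian group on the tuples $(x_0,\dots,x_k)$ with $d(x_i,x_j)\le r$ for all $i\le j$. Repetitions are allowed. Use the usual alternating boundary, and the augmentation $(x_0)\mapsto1$.

Call $Z$ *coarsely $(n-1)$-acyclic* if for every $r$ there is $s\ge r$ such that
$$\tilde H_k(C^r(Z))\longrightarrow\tilde H_k(C^s(Z))$$
is zero for $0\le k<n$. A family of spaces has this property *uniformly* if $s$ can be chosen independently of the member.

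**Lemma 5.1.** *Coarse $(n-1)$-acyclicity passes to quasi-retracts. So does uniform coarse $(n-1)$-acyclicity of the family of pasts.*

*Proof.* Use $f,g,\lambda$ and $x'=gf(x)$ as before. Given $r$, put $r'=\lambda r+\lambda$, and let $s'$ work for $r'$ in $Y$. Put $s=\max\{\lambda s'+\lambda,\ r+2\lambda\}$. The composite
$$C^r(X)\xrightarrow{\,f\,}C^{r'}(Y)\subseteq C^{s'}(Y)\xrightarrow{\,g\,}C^s(X)$$
is zero on reduced homology in degrees below $n$. It is chain homotopic to the inclusion by the prism operator
$$(x_0,\dots,x_k)\mapsto\sum_{i=0}^k(-1)^i(x_0,\dots,x_i,x_i',\dots,x_k'),$$
which takes values in $C^{r+2\lambda}(X)$.

For pasts, $f$ maps $X_y$ into $Y_{f(y)}$, and $g$ maps $Y_{f(y)}$ into $X_{y'}=X_y$. The same argument applies, with constants independent of $y$. ∎

We use two standard facts about modules over a ring $R$ [Bi, §1].

* If two terms of a short exact sequence are $FP_\infty$, so is the third.
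* (Bieri–Eckmann.) For $n\ge1$, a module $V$ is $FP_n$ if and only if, for every set $J$, the natural map $R^J\otimes_RV\to V^J$ is bijective and $\mathrm{Tor}_k^R(R^J,V)=0$ for $1\le k<n$.

The next lemma is the algebraic form of Brown's criterion.

**Lemma 5.2.** *Let $D^1\subseteq D^2\subseteq\cdots$ be non-negatively graded complexes of $FP_\infty$ modules. Suppose their union $D$ is a resolution of $V$, and each $D^r_0\to V$ is onto. Use this augmentation to define reduced homology. For $n\ge1$, the module $V$ is $FP_n$ if and only if, for every $r$, there is $s\ge r$ such that $\tilde H_k(D^r)\to\tilde H_k(D^s)$ is zero for $0\le k<n$.*

*Proof.* Put $T=R^J$. By Bieri–Eckmann, $T\otimes_R D^r\cong(D^r)^J$, and all higher $\mathrm{Tor}$ groups of $T$ with the terms of $D^r$ vanish. Since $\mathrm{Tor}$ commutes with direct limits, they also vanish for the terms of $D$. Hence
$$\mathrm{Tor}^R_k(T,V)=H_k(T\otimes_R D)=\varinjlim_r H_k(D^r)^J .$$
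For $k=0$, the natural map to $V^J$ is onto, with kernel $\varinjlim_r\tilde H_0(D^r)^J$.

So $V$ is $FP_n$ if and only if $\varinjlim_r\tilde H_k(D^r)^J=0$ for all $J$ and all $0\le k<n$. The stated condition clearly implies this. For the converse, take $J=\tilde H_k(D^r)$ and consider the element of $\tilde H_k(D^r)^J$ given by the identity map. ∎

Now let $M$ be finitely generated, with its word semimetric. Left multiplication makes $C^r(M)$ a complex of left $\mathbb ZM$-modules. Put
$$E^r=\bigoplus_{y\in M}C^r(M_y),$$
and write its basis elements as $(x_0,\dots,x_k;y)$, where $y\in x_kM$. It is a complex of bimodules under
$$m\,(x_0,\dots,x_k;y)\,m'=(mx_0,\dots,mx_k;\,mym').$$
It is augmented onto $\mathbb ZM$ by $(x_0;y)\mapsto y$.

Inserting $1$ at the front of each tuple is a contracting homotopy, over $\mathbb Z$, for the augmented unions. Thus $\bigcup_rC^r(M)$ resolves $\mathbb Z$, and $\bigcup_rE^r$ resolves $\mathbb ZM$.

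**Lemma 5.3.** *If $M$ is finitely abundant, then each $C^r_k(M)$ is an $FP_\infty$ left module, and each $E^r_k$ is an $FP_\infty$ bimodule.*

*Proof.* Partition $M$ into classes $K_1,\dots,K_l$ according to the relation $\rho_x$, and choose idempotents $e_j\in K_j$. Number the classes so that $\rho_{e_i}\supsetneq\rho_{e_j}$ implies $i<j$. Since $\rho_{mx}\supseteq\rho_x$, each $I_j=K_1\cup\dots\cup K_j$ is a left ideal. Put $V_j=\mathbb ZI_j/\mathbb ZI_{j-1}$, with $I_0=\emptyset$.

*Step 1: each $V_j$ is $FP_\infty$.* We have
$$Me_j=\{x:\rho_x\supseteq\rho_{e_j}\}.$$
Indeed, $(1,e_j)\in\rho_{e_j}$, so any $x$ on the right satisfies $x=xe_j$. The other inclusion is clear.

Thus $Me_j$ is the union of $K_j$ and some classes $K_i$ with $i<j$. The finitely generated projective module $\mathbb ZMe_j$ therefore maps onto $V_j$, and the kernel has a finite filtration whose factors are among $V_1,\dots,V_{j-1}$. The claim follows by induction on $j$.

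*Step 2: left modules.* For $x\in K_j$, the map $y\mapsto xy$ sends $e_ju$ to $xu$. Since $\rho_x=\rho_{e_j}$, it is a bijection $e_jM\to xM$. It commutes with right multiplication, so it is an isometry.

Hence the basis tuples of $C_k^r(M)$ beginning with $x$ are, uniquely,
$$(xy_0,xy_1,\dots,xy_k),$$
where $(y_0,\dots,y_k)$ is a basis tuple with $y_0=e_j$. There are finitely many of the latter, because out-balls in $M$ are finite.

Filter $C^r_k(M)$ by the condition $x_0\in I_j$. The $j$th factor is a finite direct sum of copies of $V_j$. So $C_k^r(M)$ is $FP_\infty$.

*Step 3: bimodules.* Filter $E^r_k$ in the same way. The extra coordinate is uniquely $xz$ with $z\in y_kM$. So the $j$th factor is a finite direct sum of bimodules $V_j\otimes_{\mathbb Z}\mathbb Z[y_kM]$.

As a right module, $\mathbb Z[y_kM]\cong e\mathbb ZM$ for an idempotent $e$ with $\rho_e=\rho_{y_k}$. This module is finitely generated projective, and free over $\mathbb Z$. Tensor a resolution of $V_j$ by finitely generated projectives with it. The result is a resolution of $V_j\otimes_{\mathbb Z}\mathbb Z[y_kM]$ by finitely generated projective bimodules. ∎

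**Proof of Theorems A(3) and C(2).** Apply Lemmas 5.2 and 5.3 to $C^r(M)$. They show that $M$ is left-$FP_n$ exactly when it is coarsely $(n-1)$-acyclic.

Next apply them to $E^r$, noting that $\tilde H_k(E^r)=\bigoplus_y\tilde H_k(C^r(M_y))$. They show that $M$ is bi-$FP_n$ exactly when its pasts are uniformly coarsely $(n-1)$-acyclic.

Both conditions are quasi-isometry invariants by Lemma 5.1. This proves C(2) and, together with A(1), proves A(3). ∎

## 6. Limits: proof of Theorem D

We use the following fact. If $A$ is finite and a congruence $\rho$ on $A^*$ is the union of a strictly increasing sequence of congruences, then $A^*/\rho$ is not finitely presented.

**Proof of (1).** For groups $H\le G$, let $M(G,H)=G\sqcup H\backslash G$. Extend the product of $G$ by
$$(Hg)\,g'=Hgg',\qquad x\,(Hg)=Hg\qquad(g,g'\in G,\ x\in M(G,H)).$$
This is a monoid generated by $G$ and the coset $e=H$. Every element is a unit or an idempotent, so it is regular. Its only non-empty right ideals are itself and $H\backslash G$.

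Take $G=F(a,b)\times\langle t\rangle$, with $t$ of infinite order. Let $H$ and $K$ be the kernels of the exponent sums of $t$ and of $a$, respectively. Use the generators $a^{\pm1},b^{\pm1},t^{\pm1},e$.

The unlabelled Cayley graphs of $M(G,H)$ and $M(G,K)$ have the same description. Each consists of:

* the Cayley graph of $G$;
* a copy of $\mathbb Z$, with edges from $i$ to $i\pm1$ and four loops at each $i$;
* one further edge from every vertex to $0\in\mathbb Z$.

So the two graphs are isomorphic.

To present $M(G,H)$, take a finite monoid presentation of $G$. Add $ea=eb=e$, and $xe=e$ for every generator $x$, including $e$. These relations reduce every word containing $e$ to some $et^i$, and the words $et^i$ represent distinct cosets. So $M(G,H)$ is finitely presented.

The group $K$ is not finitely generated, since it maps onto the normal closure of $b$ in $F(a,b)$. Write $K$ as the union of a strictly increasing sequence of subgroups $K_j$. Each natural surjection $M(G,K_j)\to M(G,K_{j+1})$ is non-injective, and every relation holding in $M(G,K)$ holds in some $M(G,K_j)$. So $M(G,K)$ is not finitely presented. ∎

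For (2) and (3), let $N$ be generated by a finite set $A$, and let $I$ be a two-sided ideal. Let $C_2=\{1,\tau\}$ be the group of order two. Define $N_I$ to be the quotient of $N\times C_2$ that identifies $(x,1)$ with $(x,\tau)$ for each $x\in I$.

With generators $A\cup\{\tau\}$, the surjective projection $\pi:N_I\to N$ satisfies
$$d(\pi u,\pi v)\le d(u,v)\le d(\pi u,\pi v)+1.$$
So it is a quasi-isometry.

**Proof of (2).** In $N=\{a,b\}^*$, let $I_j$ be the ideal generated by $aba,ab^2a,\dots,ab^ja$, and put $I=\bigcup_jI_j$. The ideals $I_j$ increase strictly, and so do the congruences defining the monoids $N_{I_j}$. Their union defines $N_I$, which is therefore not finitely presented. ∎

**Proof of (3).** By Mihailova's theorem [Mi], $G=F_2\times F_2$ has a finitely generated subgroup $H$ with undecidable membership problem. Choose words $h_1,\dots,h_l$ generating $H$ as a monoid.

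The group $G$ has a finite complete rewriting system: cancel inverse pairs, and move letters of the first factor to the left of letters of the second. Add new letters $\beta_1,\dots,\beta_l,p,q$ and the rules
$$\beta_ip\to ph_i .$$
The new rules reduce the number of letters $\beta_i$, which the old rules preserve. They create no new overlaps. So the enlarged system is finite and complete, and it defines a finitely presented monoid $N$ with solvable word problem.

Put $I=NpqN$. We claim that, for $g\in G$,
$$pgq\in I\iff g\in H .$$
If $g=h_{i_1}\cdots h_{i_k}$, then $pgq=\beta_{i_1}\cdots\beta_{i_k}pq\in I$.

Conversely, suppose $xpqy=pgq$ with $x,y$ irreducible words. The rules preserve the numbers of occurrences of $p$ and $q$, so neither letter occurs in $x$ or $y$. Write $x=x'w$, where $w$ is the longest suffix consisting of letters $\beta_i$. The irreducible form of $xpqy$ is $x'phqy$, where $h$ is the normal form of an element of $H$. Uniqueness of normal forms gives $g=h$, proving the claim.

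The monoid $N_I$ is finitely presented: to a finite presentation of $N$, add $\tau^2=1$, the relations making $\tau$ central, and $pq\tau=pq$. In $N_I$, the equality $pgq\tau=pgq$ holds exactly when $g\in H$. So $N_I$ has unsolvable word problem, although it is quasi-isometric to $N$. ∎
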